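# When the momentum distribution determines charge fractionalization and winding numbers in interacting fermionic ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider gapped fermionic ladders with chiral symmetry and arbitrary short-range interactions, and ask when the winding number seen in time of flight is a many-body invariant. Let $\Delta$ be the gap, $W$ the local energy scale, and $\delta$ the density of particles and holes relative to a reference band insulator. We prove that $\Delta>CW\delta^2$ forces the edge charge to equal half the reference winding number modulo 1, and the interacting $\mathbb Z_4$ index to equal that winding number modulo 4. The reference can be extracted from the data at a single filling, at the price of a logarithmic factor. No weak coupling or adiabatic connection to free fermions is assumed. The power $\delta^2$ is optimal: we construct topological ladders with $\Delta\ge\delta^2/36$ whose momentum distribution coincides exactly with that of a trivial ladder.

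## 1. Introduction

Experiments with ultracold fermions can look for one-dimensional topology in two ways. Density images reveal fractional charges at the edges, and time-of-flight images reveal winding numbers in the bulk. Band theory relates the two for free particles. With interactions, the first remains a many-body invariant, whereas the second probes only the one-body density matrix.

Mazza, Aidelsburger, Tu, Goldman and Burrello [1] proposed both measurements for a spin-orbit-coupled ladder. They obtained a spin winding number by subtracting the signals at two fillings, derived its meaning for free fermions, and found numerically that it survives Hubbard repulsion. Invariants of the one-body density matrix were later developed in Refs. [2,3]. The most general of these, due to Hannukainen et al. [3], applies if the state can be deformed into a Gaussian state without closing the gap in its occupation spectrum. That condition cannot be read from the data. Those authors note that their marker could fail in principle, and that they do not know how to construct a state for which it does.

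Green's function invariants [4] are known to fail in some correlated phases [5], and correlators of finite order do not fix the Berry phase in general [6]. Invariants that hold at any coupling require nonlocal observables, such as twist operators [7] or partial transposes [8].

This article has two aims. The first is a quantitative criterion under which the momentum distribution at one filling determines the edge charge and the full interacting index. To our knowledge no such criterion was available. The second is to show that its scaling cannot be improved, by constructing a state of the kind missing in Ref. [3].

Section 2 defines the models and their invariants, and Sec. 3 states the criterion. Section 4 proves its optimality, Sec. 5 returns to the Hubbard ladder, and Sec. 6 concludes. The proofs for Sec. 3 are in Appendices A–D.

## 2. The model

The half-filled ladder of Ref. [1] is
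$$
H=\sum_j\Big[t\big(a_j^\dagger\tau_ze^{iB\sigma_z/2}a_{j+1}+\text{h.c.}\big)+a_j^\dagger(\Omega\sigma_x+J\tau_x+\mu\tau_z)a_j\Big]+U\sum_{j,\tau}\big(n_{j\tau\uparrow}-\tfrac12\big)\big(n_{j\tau\downarrow}-\tfrac12\big),\tag{1}
$$
where $\tau$ acts on the legs and $\sigma$ on the spin. Call the two eigenspaces of $\tau_y\sigma_z$ A and B. Then $H$ is invariant under the antilinear chiral symmetry
$$
S:\quad a_A\mapsto a_A^\dagger,\qquad a_B\mapsto-a_B^\dagger .
$$

We treat every infinite chain with $d$ orbitals of each type per site and a translation-invariant, number-conserving, $S$-invariant Hamiltonian. Its local terms have range at most $R$, norm at most $W$ and degree at most $2s$ in the fermion operators. For Eq. (1), $d=s=2$.

The ground state $\omega$ shares these symmetries and has a gap $\Delta>0$:
$$
\omega(O^\dagger[H,O])\ge\Delta\operatorname{Var}O,\qquad \operatorname{Var}O=\omega(O^\dagger O)-|\omega(O)|^2,\tag{2}
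$$
for all local $O$. This holds for limits of unique, uniformly gapped ground states on rings [7], and it implies that $\omega$ is pure [9].

**Edge charge.** Let $n_j$ be the particle number on site $j$. Following the twist-operator approach [7,10], define $p$ modulo 1 by
$$
D_\ell=\sum_{j=1}^{\ell}\Big(1-\frac j\ell\Big)(n_j-d),\qquad e^{2\pi ip}=\lim_{\ell\to\infty}\omega\big(e^{2\pi iD_\ell}\big).\tag{3}
$$
The limit exists and has modulus one (Appendix B). Since $S(D_\ell)=-D_\ell$, we have $p\in\{0,\frac12\}$.

To see that $p$ is the edge charge, count the excess atoms from a wall into the bulk, with a cutoff of the form (3). Everything to the left of the ramp contributes an integer. The fractional part of the count therefore concentrates at $p$ in individual snapshots, for any wall and any occupation of the edge modes.

**Many-body index.** Interactions reduce the integer classification to $\mathbb Z_4$ [11,12]. On the Schmidt space of a half chain, $S$ acts as an antiunitary $\hat S$ and fermion parity as a unitary $\Pi$, with
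$$
\hat S^2=\eta_1,\qquad \hat S\Pi=\eta_2\Pi\hat S .
$$
We set $\nu=0,1,2,3$ for $(\eta_1,\eta_2)=(+,+),(-,-),(-,+),(+,-)$. This index is constant along gapped symmetric paths [13]. A simple Schmidt eigenvalue would have an eigenvector invariant under $\hat S$ and $\Pi$ up to phases, which forces $\nu=0$. Hence $\nu\ne0$ makes the whole entanglement spectrum degenerate.

## 3. Topological phases from the momentum distribution

By chiral symmetry, the one-body density matrix $\gamma_{\alpha\beta}(k)=\langle a^\dagger_{k\beta}a_{k\alpha}\rangle$ has the form
$$
\gamma(k)=\frac12\begin{pmatrix}1&z(k)\\ z(k)^\dagger&1\end{pmatrix}.
$$
A band insulator corresponds to a unitary $z$. As a *reference* we take any loop of $d\times d$ unitaries $q(k)=\sum_rq_re^{-ikr}$ with $\|q_r\|\le Me^{-|r|/\xi}$. Its winding number and its *depletion* are
$$
w=\int\frac{dk}{2\pi i}\operatorname{Tr}q^\dagger q',\qquad \delta=\int\frac{dk}{2\pi}\big(d-\operatorname{Re}\operatorname{Tr}q^\dagger z\big).\tag{4}
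$$
The depletion counts the particles in the empty reference bands plus the holes in the filled ones, per site.

If no eigenvalue of $\gamma(k)$ equals $\frac12$, the best reference is the unitary polar factor of $z$. It is admissible because $\gamma$ is analytic by exponential clustering [14]. For this choice, $w$ is the measured winding number of $\det z$, and $\delta$ sums the distances of the natural occupations from 0 or 1.

**Theorem 1.** *There is a constant $C$, depending only on $d,R,s,M,\xi$, such that*
$$
\Delta>C\,W\delta^2\,\big[\ln(2+1/\delta)\big]^{2s+1}\tag{5}
$$
*implies*
$$
p=\frac w2\pmod 1,\qquad \nu=w\pmod 4.\tag{6}
$$
*For a fixed reference $q$, the logarithm can be omitted, with $C$ depending only on $q,R,s$.*

The right side of Eq. (5) is read as zero at $\delta=0$. The theorem follows from two inequalities with explicit constants, which we now describe.

Introduce the Wannier modes $c_k=V(k)^\dagger a_k$, with
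$$
V=\frac1{\sqrt2}\begin{pmatrix}1&1\\ q^\dagger&-q^\dagger\end{pmatrix}.\tag{7}
$$
Set $b_{j\alpha}=c^\dagger_{j\alpha}$ for the first $d$ modes and $b_{j\alpha}=c_{j\alpha}$ for the others. The reference insulator is the vacuum $|0\rangle$ of the $b$'s, and $\delta=\sum_\alpha\omega(b^\dagger_{j\alpha}b_{j\alpha})$.

Expand $H=\text{const}+\sum_mh_m\,m$ in normal-ordered monomials of the $b$'s, and let $r_m$ be the diameter of $m$. Call $m$ *pure* if it only creates or only annihilates, and *mixed* otherwise. Define
$$
K=\delta{\sum_{\rm mixed}}'|h_m|r_m^2+\sqrt\delta\,{\sum_{\rm pure}}'|h_m|r_m^2,\tag{8}
$$
where a prime means one monomial per translation class. This quantity replaces the kinetic energy in the usual sum-rule bound on charge fluctuations [15]. It is computed from $H$, $q$ and $\delta$ without solving the many-body problem.

The pure terms appear to make $K$ of order $\sqrt\delta$. However, a stationary state can stay close to the vacuum only if their coefficients are themselves small.

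**Lemma 2** (Appendix A). *$K\le C'W\delta\,[\ln(2+1/\delta)]^{2s+1}$, with $C'=C'(d,R,s,M,\xi)$. For fixed $V$, $K\le C'(V,R,s)\,W\delta$.*

With the usual estimate $K=O(W)$, the arguments below would tolerate only $\delta\lesssim\Delta/W$. Lemma 2 extends this to $\delta\lesssim\sqrt{\Delta/W}$.

### 3.1. Fractionalized edge charge

The next result does not use chiral symmetry. It holds at half filling for any exponentially localized unitary frame $V$.

**Theorem 3** (Appendix B). *Let $p_V=-\int\frac{dk}{2\pi}\operatorname{Tr}[\gamma\,iV'V^\dagger]$. Then*
$$
\operatorname{dist}(p-p_V,\mathbb Z)\le s\sqrt{2\delta K/\Delta}.\tag{9}
$$

When the columns of $V$ are natural orbitals, $p_V$ is the occupation-weighted Berry phase that Requist and Gross proposed as an approximation to the polarization [16]. Equation (9) bounds its error.

For the frame (7), $iV'V^\dagger=\operatorname{diag}(0,-iq^\dagger q')$. The BB block of $\gamma$ is $\frac12$, so $p_V=-w/2$ exactly. Since $p\in\{0,\frac12\}$,
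$$
\Delta>8s^2\,\delta K\quad\Longrightarrow\quad p=w/2\pmod1.\tag{10}
$$

### 3.2. Entanglement and winding number

The edge charge cannot distinguish $\nu=0$ from $\nu=2$. To reach the full index we bound the entanglement of the Wannier modes, again without using chiral symmetry.

**Theorem 4** (Appendix C). *For every finite interval $I$, the reduced density matrix $\rho_I$ of the modes $b_{j\alpha}$, $j\in I$, satisfies*
$$
1-(\operatorname{Tr}\rho_I^2)^2\le\theta:=16\sqrt{2\delta K/\Delta}.\tag{11}
$$

The bound does not depend on the length of $I$. Its proof uses the swap of two copies, whose expectation is the purity [17]. The swap is a symmetry of the doubled Hamiltonian, so smearing its endpoints produces a trial excitation of low energy.

If $\theta<9/16$, a cut between Wannier modes has a simple leading Schmidt value, and hence trivial index. The physical cut differs from it by $w$ orbitals of type B, each of which shifts the index by one. Appendix D makes this precise and gives
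$$
\Delta>1620\,\delta K\quad\Longrightarrow\quad\nu=w\pmod4.\tag{12}
$$
Equations (10) and (12), together with Lemma 2, prove Theorem 1.

## 4. Ladders with a misleading winding number

**Theorem 5.** *For each $0<\epsilon<\frac12$ there is a nearest-neighbour ladder as in Sec. 2, with $d=2$ and with $W$ bounded as $\epsilon\to0$, such that:*

1. *$z(k)$ is positive definite and independent of $k$, so $q=1$ and $w=0$;*
2. *$\delta\le6\epsilon$ and $\Delta=\epsilon^2\ge\delta^2/36$;*
3. *$p=\frac12$ and $\nu$ is odd.*

*There is also a ladder with gap 1 and $p=\nu=0$ that has exactly the same $\gamma(k)$.*

*Proof.* Label the orbitals $A1,B1,A2,B2$, and start from the free Hamiltonian
$$
H_\zeta=-\sum_k\zeta(k)\,a^\dagger_{k,A1}a_{k,B1}-\sum_ja^\dagger_{j,A2}a_{j,B2}+\text{h.c.},
$$
$$
\zeta=u-\epsilon^2+2i\epsilon\sin k,\qquad u=2-2\cos k .
$$
We have $|\zeta|^2=(u+\epsilon^2)^2-\epsilon^2u^2$, so the gap is $\epsilon^2$. The loop $\zeta$ winds once. Theorem 1 with $\delta=0$ therefore gives $p=\frac12$ and odd $\nu$.

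Let $z_1=\int\frac{dk}{2\pi}\,\zeta/|\zeta|$, which is real. Treating $u\ge\epsilon^2$ and $u<\epsilon^2$ separately gives $1-\operatorname{Re}\zeta/|\zeta|\le4\epsilon^2/(u+\epsilon^2)$. Hence
$$
0<1-z_1\le\frac{4\epsilon}{\sqrt{4+\epsilon^2}}\le2\epsilon .
$$

On each site define $Y=(n_{A1}+n_{B1}-1)^2$, which is a projector, and $Z=(-1)^{n_{B2}}$. Conjugate $H_\zeta$ by the product over sites of
$$
G=e^{i\pi(n_{B2}-1/2)Y}=1-Y-iZY .
$$
This on-site unitary is $S$-invariant and commutes with all occupation numbers. It preserves the range, the gap, $p$ and $\nu$. The new density matrix is obtained as follows.

- A fermion operator of flavour 1 transforms as $G^\dagger aG=iZ\,a\,(1-2Y)$. In the free state the $Z$'s are independent of each other and of flavour 1, and have mean zero. All intersite entries of flavour 1 therefore vanish. Its on-site entries are unchanged.
- Every site holds exactly one fermion of flavour 2. So all intersite entries involving flavour 2 vanish, as do all entries mixing the flavours.
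- On one site, $a^\dagger_{A2}a_{B2}$ is multiplied by $1-2Y$. By Wick's theorem its mean is $z_1^2$.

Thus $z(k)=\operatorname{diag}(z_1,z_1^2)$, and $\delta=2-z_1-z_1^2\le6\epsilon$.

For the trivial partner, repeat the construction with $\zeta=1+i\lambda\sin k$, which has gap 1 and does not wind. Its value of $z_1$ decreases continuously from 1 to 0 as $\lambda$ grows, so it matches the previous one for some $\lambda$. ∎

The reference $q=1$ is fixed throughout this family. Consequently $\delta^2$ in Theorem 1 cannot be replaced by any function that is $o(\delta^2)$.

The example also shows that information beyond $\gamma$, such as a bound on the gap, is indispensable. As $\epsilon\to0$, all natural occupations approach 0 or 1 uniformly in $k$, yet the chiral marker of Ref. [3] gives the wrong phase.

## 5. Measurements in the Hubbard ladder

For Eq. (1), the entries of $z(k)$ are expectation values of the eight Pauli products that anticommute with $\tau_y\sigma_z$. They are accessible in time of flight after spin rotations and interleg pulses, as in density-matrix tomography [2]. Only half filling is needed. Criteria (10) and (12) are monotone in $\delta$, so an upper bound on $\delta$ that includes the measurement error suffices.

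**Parity from two momenta.** The ladder has the inversion symmetry $a_j\mapsto\sigma_xa_{-j}$, which we take to be unbroken. Choose the basis of B as the image under $\sigma_x$ of the basis of A. Then $z(-k)=z(k)^\dagger$, and the familiar parity rule [18] reads
$$
(-1)^w=\operatorname{sgn}[\det z(0)\det z(\pi)] .
$$
At these two momenta $z$ is Hermitian, and the total spin is $\langle\Sigma_x(k)\rangle=\frac12\operatorname{Tr}z(k)$. Suppose the occupations there differ from 0 or 1 by less than $\frac14$. The eigenvalues of $z$ then exceed $\frac12$ in modulus, so $\det z>0$ exactly when $|\langle\Sigma_x\rangle|>\frac12$.

Under criterion (10) for the polar factor of $z$, we conclude that *the edges carry half charges if and only if $|\langle\Sigma_x(k)\rangle|>\frac12$ at exactly one of $k=0,\pi$.*

**Size of the depletion.** Take the bands at $U=0$ as the reference, with all energies at least $E_0>0$ in modulus. The commutator of the Hubbard term with $a_{j\tau\sigma}$ is $\frac U2(1-2n_{j\tau\bar\sigma})a_{j\tau\sigma}$. The operators $(1-2n_{j\tau\bar\sigma})a_{j\tau\sigma}$ again satisfy canonical anticommutation relations.

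Apply Eq. (2) to the annihilator of a narrow wave packet of energy $E>0$ and occupation $n$. Cauchy–Schwarz gives $En\le|U|\sqrt n/2$. Summing over two bands of particles and two of holes,
$$
\delta\le U^2/E_0^2 .
$$
The free invariants therefore persist whenever $\Delta>CWU^4/E_0^4$, with no assumption about the gap at intermediate couplings.

**Neutral excitations.** The gap in Eq. (2) includes neutral excitations, and this matters for the ladder. From its charge gaps, Ref. [1] suggested that the band insulator at large $J$ and the spin-polarized Mott insulator are adiabatically connected. An inversion argument of the type used in Ref. [19] excludes this within model (1).

On a ring of odd length, each pair of momenta $\pm k$ contributes $+1$ to the inversion eigenvalue of a state with two filled bands. Only $k=0$ remains. In the band insulator, the two occupied states at $k=0$ have opposite $\sigma_x$, so the eigenvalue is $-1$. In the polarized limit of the Mott phase, both have $\sigma_x=-1$, so it is $+1$. Every path between the two therefore meets a ground-state degeneracy on every odd ring.

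## 6. Conclusions

A winding number measured at one filling fixes the fractional edge charge and the interacting index when the depletion is below a constant times $\sqrt{\Delta/W}$. If the index is nonzero, it also guarantees a degenerate entanglement spectrum. This covers the three signatures observed numerically in Ref. [1], for every ladder that meets the criterion. At depletions of the same order, the winding number can be wrong.

The results concern a translation-invariant bulk at zero temperature and require a lower bound on the gap. The constants depend on the localization of the reference, and we have not evaluated them for the parameters of Ref. [1]. The examples of Sec. 4 use interactions beyond the Hubbard term, so they establish optimality for the general class only. We do not know whether the logarithm in Eq. (5) is necessary.

## Appendix A. Sum rule and proof of Lemma 2

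The $b$'s are absolutely summable combinations of the $a$'s and $a^\dagger$'s. By truncation, Eq. (2) extends to polynomials in finitely many $b$'s.

Replacing $O$ by $O+\text{const}$ in Eq. (2) shows that $\omega([H,O])=0$. Adding the inequalities for $O$ and $O^\dagger$ then gives, for normal $O$,
$$
2\Delta\operatorname{Var}O\le\omega\big([O^\dagger,[H,O]]\big).\tag{A1}
$$
By Cauchy–Schwarz, $|\omega(m)|\le\mu_m$, where $\mu_m=\delta$ for mixed $m$ and $\mu_m=\sqrt\delta$ for pure $m$. Thus $K=\sum'|h_m|\mu_mr_m^2$.

Substitute $a=Vc$ in a local term of $H$. A factor displaced by $r$ sites costs $O(e^{-|r|/\xi})$ and increases the diameter by at most $2|r|$. Normal ordering does not increase diameters. Hence
$$
{\sum_m}'|h_m|\,e^{r_m/4\xi}\le C_1W,\tag{A2}
$$
where the constants $C_i$ depend only on $d,R,s,M,\xi$.

Let $m$ be a pure creation monomial. Then $\langle0|[m^\dagger,H]|0\rangle=h_m$, whereas $\omega([m^\dagger,H])=0$.

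At most $4s^2$ translates of each monomial $m'$ share a mode with $m$. Each commutator $[m^\dagger,m']$ has norm at most 2 and involves at most $4s$ modes. These modes are all empty with probability at least $1-4s\delta$, so on them $\omega$ is within $2\sqrt{4s\delta}$ of the vacuum in trace norm. Therefore
$$
|h_m|\le32\,s^{5/2}\,C_1W\sqrt\delta .\tag{A3}
$$
The same bound holds for pure annihilation monomials, by taking adjoints.

There are $O((1+r)^{2s-1})$ translation classes of diameter at most $r$. Use (A3) for $r_m\le4\xi\ln(2+1/\delta)$ and (A2) beyond that. This gives
$$
{\sum_{\rm pure}}'|h_m|r_m^2\le C_2W\sqrt\delta\,[\ln(2+1/\delta)]^{2s+1}.
$$
The mixed part of $K$ is $O(W\delta)$ by (A2), which proves the first claim.

For fixed $V$, the sequence of pure coefficients depends linearly on the local term of $H$, so it lies in a fixed finite-dimensional space. On that space, $\sum'|h_m|r_m^2$ is bounded by a constant times $\sup|h_m|$. Equation (A3) then gives the second claim. ∎

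## Appendix B. Proof of Theorem 3

**Wannier charges.** The operators $e_j=c_j^\dagger c_j-d$ commute, have integer spectrum and have mean zero. Each is nonzero with probability at most $\delta$.

For finitely supported $f$, put $e(f)=\sum_jf_je_j$. Then $[e(f),m]=(f\cdot m)\,m$, where $f\cdot m$ is the $f$-weighted charge added by $m$. Each $m$ is neutral and transfers at most $s$ units of charge across any bond. So $(f\cdot m)^2$ is at most $s^2r_m$ times the sum of $(\nabla f)^2$ over the bonds spanned by $m$. Summing over translates in (A1),
$$
\omega\big(e(f)^2\big)\le\Lambda\|\nabla f\|_2^2,\qquad\Lambda=\frac{s^2K}{2\Delta}.\tag{B1}
$$

Let $g_\ell(j)$ equal $1$ for $j\le0$, $1-j/\ell$ for $1\le j\le\ell$, and $0$ beyond. Set $\tilde D_\ell=\sum_{j\ge1}g_\ell(j)e_j$. For $\ell'>\ell$, the function $g_\ell-g_{\ell'}$ is finitely supported, and its gradient has squared norm $1/\ell-1/\ell'$. By (B1), $\tilde D_\ell$ converges in mean square to a random variable $\tilde D$, with
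$$
\mathbb E\,|\tilde D_\ell-\tilde D|^2\le\Lambda/\ell .\tag{B2}
$$

Now apply (A1) to $e^{2\pi i\tilde D_\ell}$. The double commutator is $\sum_mh_m[2\cos(2\pi g_\ell\cdot m)-2]\,m$, so the variance is at most $4\pi^2\Lambda/\ell$. Thus $e^{2\pi i\tilde D}$ is almost surely a constant $e^{2\pi i\tilde p}$.

Let $x=\operatorname{dist}(\tilde p,\mathbb Z)$. With probability at least $1-\delta(\ell-1)$, all of $e_1,\dots,e_{\ell-1}$ vanish. On that event $\tilde D_\ell=0$ and $|\tilde D|\ge x$. Equation (B2) gives
$$
x^2\,[1-\delta(\ell-1)]\le\Lambda/\ell .
$$
Choosing $\ell=\lceil1/2\delta\rceil$ yields $x^2\le4\delta\Lambda=2s^2\delta K/\Delta$. If $\delta=0$, then $x=0$ directly.

**Physical charges.** It remains to show that $p=\tilde p+p_V$. Let $\Gamma$ and $d\Gamma$ denote the second quantization of unitaries and of their generators. Then
$$
e^{2\pi iD_\ell}e^{-2\pi i\tilde D_\ell}=\Gamma(T_\ell),\qquad T_\ell=e^{2\pi ig_\ell}\,V\,e^{-2\pi ig_\ell}\,V^\dagger .
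$$
Let $\chi$ project on the sites $1,\dots,\ell$. Let $\mathcal A=[X,V]V^\dagger$, where $X$ is the position operator; its symbol is $iV'V^\dagger$.

The $(j,j-r)$ block of $T_\ell V$ is $V_r\,e^{2\pi i[g_\ell(j)-g_\ell(j-r)]}$. Replace this phase by $1-2\pi ir\chi(j)/\ell$. The error is $O(r^2/\ell^2)$ on at most $\ell$ values of $j$, is $O(|r|/\ell)$ on $O(|r|)$ further values, and vanishes elsewhere. Summing over blocks gives $T_\ell=1-2\pi i\chi\mathcal A/\ell+O(1/\ell)$ in trace norm.

Put $\mathcal A_\ell=\chi\mathcal A\chi/\ell$. The trace norm of $\chi\mathcal A(1-\chi)$ is bounded, and $\operatorname{Tr}\mathcal A_\ell^2=O(1/\ell)$. Hence
$$
\|T_\ell-e^{-2\pi i\mathcal A_\ell}\|_1=O(1/\ell).
$$
For unitaries, $\|\Gamma(u)-\Gamma(v)\|\le\|u-v\|_1$. So $\Gamma(T_\ell)-e^{-2\pi i\,d\Gamma(\mathcal A_\ell)}$ tends to zero in norm.

The mean of $d\Gamma(\mathcal A_\ell)$ tends to $-p_V$. Its variance is $O(1/\ell)$ by (A1), because $O(\ell)$ terms of $H$ contribute $O(1/\ell^2)$ each. Acting on the ground state, $e^{2\pi iD_\ell}$ therefore converges to the scalar $e^{2\pi i(\tilde p+p_V)}$. ∎

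## Appendix C. Proof of Theorem 4

The case $\delta=0$ is immediate. Otherwise take two copies of the system, in the state $\omega\otimes\omega$ with vector $\Psi$. The doubled Hamiltonian has the same gap, so (A1) applies. Define
$$
F_j=\exp\Big[\frac\pi2\sum_\alpha\big(b^{(2)\dagger}_{j\alpha}b^{(1)}_{j\alpha}-\text{h.c.}\big)\Big],\qquad F_X=\prod_{j\in X}F_j .
$$
These unitaries commute, fix the vacuum, and send $b^{(1)}\mapsto b^{(2)}$ and $b^{(2)}\mapsto-b^{(1)}$.

For two states of equal parity, this minus sign cancels the fermionic exchange sign. Expanding in eigenvectors of $\rho_X$ of definite parity gives $\langle F_X\rangle=\operatorname{Tr}\rho_X^2$. The set $X$ is empty with probability at least $1-\delta|X|$, so $\operatorname{Tr}\rho_X^2\ge1-2\delta|X|$. Consequently
$$
\|(F_X-1)\Psi\|^2\le4\delta|X| .
$$

Let $O$ be the average of $F_{I'}$ over the $\ell^2$ intervals $I'$ obtained by extending $I$ by $0,\dots,\ell-1$ sites on each side. It is normal, and by convexity
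$$
\|(O-F_I)\Psi\|^2\le4\delta(\ell-1).\tag{C1}
$$

Since $m$ is even, $\hat m=m^{(1)}+m^{(2)}$ commutes with $F_{I'}$ unless an end of $I'$ falls on a bond spanned by $m$. The $F$'s commute with one another. Hence $[F_{I'}^\dagger,[\hat m,F_{I''}]]$ vanishes unless both $I'$ and $I''$ have such an end.

When it does not vanish, it consists of eight terms, each a monomial between products of $F$'s and $F^\dagger$'s. These products only permute modes, up to signs. Cauchy–Schwarz therefore bounds the expectation of each term by $\mu_m$.

Let $\pi_m$ be the probability that a random $I'$ has an end on a bond spanned by $m$. The ends occupy $2\ell$ bonds, with probability $1/\ell$ each. By Cauchy–Schwarz, the sum of $\pi_m^2$ over the translates of $m$ is at most $2r_m^2/\ell$. Equation (A1) now gives
$$
2\Delta\operatorname{Var}O\le\sum_m8|h_m|\mu_m\pi_m^2\le16K/\ell .\tag{C2}
$$

We have $\operatorname{Var}F_I=1-(\operatorname{Tr}\rho_I^2)^2$. By the triangle inequality, (C1) and (C2),
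$$
\sqrt{\operatorname{Var}F_I}\le\sqrt{4\delta(\ell-1)}+\sqrt{8K/(\ell\Delta)} .
$$
Take $\ell=\max\{1,\lceil\sqrt{2K/(\delta\Delta)}\rceil\}$. Both radicands are then at most $4\sqrt{2\delta K/\Delta}$, which proves Eq. (11). ∎

## Appendix D. The many-body index

We use Matsui's theorem [20]. For a translation-invariant pure state obeying Eq. (2), the operators of a half chain generate a type I von Neumann algebra. This algebra is either a factor or has a two-dimensional centre containing an odd unitary.

The second case is excluded here. The connected group U(1) must act trivially on such a centre, but it contains fermion parity. The algebra thus consists of all bounded operators on a Schmidt space. By Wigner's theorem, $\hat S$ and $\Pi$ exist on that space, and they define $\nu$.

**Moving one orbital.** Add one B orbital to the half chain. The Schmidt space acquires a factor $\mathbb C^2$. The new mode acts as $\sigma^-\otimes1$, and each old odd operator $O$ acts as $\sigma_z\otimes O$. With $\mathcal K$ denoting complex conjugation, the symmetries become
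$$
\Pi'=\sigma_z\otimes\Pi,\qquad\hat S'=i\sigma_y\mathcal K\otimes\hat S\Pi .
$$
This gives $(\eta_1',\eta_2')=(-\eta_1\eta_2,-\eta_2)$, which means that $\nu$ increases by one.

**Passing to the Wannier cut.** Let $\Theta$ project on the sites $j\ge1$. The modes $b_{j\alpha}$ with $j\ge1$ correspond to the projection $V\Theta V^\dagger$. It equals $\Theta$ on A and $\tilde\Theta=q^\dagger\Theta q$ on B. On B, the difference $\tilde\Theta-\Theta$ is trace class, and
$$
\operatorname{Tr}(\tilde\Theta-\Theta)=\sum_rr\operatorname{Tr}q_r^\dagger q_r=-w .
$$
Let $\Theta'$ be $\Theta$ with $w$ B orbitals removed, or $|w|$ added if $w<0$. The corresponding algebra has index $\nu-w$, and $\operatorname{Tr}(\tilde\Theta-\Theta')=0$.

There is a unitary $u$ on B with $u-1$ trace class and $u\Theta'u^\dagger=\tilde\Theta$. Indeed, the $\pm1$ eigenspaces of $\tilde\Theta-\Theta'$ have equal finite dimension [21], and $u$ can exchange them. On their complement, take $u=\operatorname{sgn}(\tilde\Theta+\Theta'-1)(2\Theta'-1)$.

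Write $u=e^{iL}$ with $L$ self-adjoint and trace class. The even unitary $\exp\{i[d\Gamma(L)-\frac12\operatorname{Tr}L]\}$ belongs to the observable algebra and is $S$-invariant. Conjugation by it maps one half-chain algebra onto the other and intertwines the symmetries. The Wannier half chain is therefore also a type I factor, with index $\nu-w$.

**Triviality of the Wannier cut.** In the Wannier modes, let $I=[1,n]$. The fidelity of $\omega$ with $\omega_I\otimes\omega_{I^c}$ is
$$
\operatorname{Tr}\rho_I^3\ge(\operatorname{Tr}\rho_I^2)^2\ge1-\theta .
$$
The two states thus differ by at most $2\sqrt\theta$ in norm.

On the sites $j\le n$, this product state agrees with the product $\omega_-\otimes\omega_+$ of the two half-chain states. Since $n$ is arbitrary, $\|\omega-\omega_-\otimes\omega_+\|\le2\sqrt\theta$.

Let $\rho$ be the density matrix of the half chain. Evaluating both states on the ground-state projector gives
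$$
\|\omega-\omega_-\otimes\omega_+\|\ge2(1-\operatorname{Tr}\rho^3).
$$
If the largest eigenvalue of $\rho$ were degenerate, we would have $\operatorname{Tr}\rho^3\le\frac14$, and hence $\theta\ge9/16$.

For $\Delta>1620\,\delta K$, Eq. (11) gives $\theta<9/16$. The largest eigenvalue is then simple, so $\nu-w=0$ modulo 4. ∎
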